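# A short proof of the separator theorem for sphere intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Georgakopoulos, Hatzel and McCarty proved that every $K_{t,t}$-free intersection graph of $n$ spheres in $\mathbb R^d$ has a balanced separator of size $\tilde O_d(t^{10}n^{1-1/(2d+8)})$. We prove a stronger bound in about a page, using only averaging and the pigeonhole principle. A supplement gives an elementary proof of the optimal exponent $1-1/d$, first obtained by Fox and Tidor.

## 1. Introduction

Throughout, $d,t\ge 2$ are integers. The *intersection graph* of a finite family of spheres in $\mathbb R^d$ has the spheres as vertices, two being adjacent when they meet. A graph is *$K_{t,t}$-free* if it has no $K_{t,t}$ subgraph, induced or not. A *balanced separator* of an $n$-vertex graph is a vertex set whose deletion leaves no component with more than $2n/3$ vertices.

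### Previous results and proofs

Miller, Teng, Thurston and Vavasis [5] found separators of size $O_d(k^{1/d}n^{1-1/d})$ for $n$ balls that cover no point more than $k$ times. Spheres are harder, because they can be nested arbitrarily deeply without meeting. The following results are known for spheres.

* **Davies, Georgakopoulos, Hatzel and McCarty** [1, Theorem 1] proved, as their main result, that $K_{t,t}$-free sphere intersection graphs have balanced separators of size $\tilde O_d(t^{10}n^{1-1/(2d+8)})$. The hidden factor is $c^d\log n$. They bound the nesting in a minimal model of a shallow clique minor. They then apply a bound on the strong colouring numbers of ball graphs and the Plotkin–Rao–Smith theorem [6].

* **Fox and Tidor** [3] proved the optimal bound $O_d(t^{1/d}n^{1-1/d})$. A four-step construction first gives a separator of size $O_d(m^{1/d}n^{1-2/d})$, where $m$ is the number of edges. To bound $m$ in the $K_{t,t}$-free case, they use the semialgebraic Zarankiewicz theorem of Tidor and Yu [9], which rests on polynomial partitioning, and a bootstrapping lemma of Fox and Pach [2].

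* **Spalding-Jamieson and Stock** [8] improved the bound in terms of $m$ to $O(\sqrt d\,m^{1/d}n^{1-2/d})$, using Möbius centring and a random great sphere. Deducing the theorem of [1] from this again requires a separate bound on $m$.

### What is new

Our contribution is a short and self-contained proof of the following theorem.

**Theorem 1.** *Every $K_{t,t}$-free intersection graph of $n$ spheres in $\mathbb R^d$ has a balanced separator of size at most*
$$20\cdot 6^d\; t^{\frac{3}{2d+3}}\; n^{1-\frac1{2d+3}} .$$

Both exponents are smaller than in [1], there is no logarithm, and the constant is still exponential in $d$. The class is closed under taking induced subgraphs, so it has strongly sublinear separators. Thus Theorem 1 contains [1, Theorem 1] in full. (We do not treat the separate result of [1] on asymptotic dimension.)

The whole proof is Section 2. It quotes no separator theorem, and it uses no minors, no colouring numbers and no bound on degrees or on the number of edges.

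The simplification comes from allowing very unbalanced cuts. If few spheres are large, a random sphere is a cheap cut. If many are large, there is a long nested chain, say of length $L$. Some sphere in the middle third of this chain meets only $O(tn/L)$ others, and cutting along it shrinks the largest component by about $L/3$ or more. This is a good exchange as soon as $L$ is much larger than $\sqrt{tn}$, so we make the cut and repeat.

The bound in Theorem 1 is weaker than that of Fox and Tidor. Section 3, which is not needed for Theorem 1, shows that their exponent of $n$ also has a short elementary proof.

**Theorem 2.** *Every $K_{t,t}$-free intersection graph of $n$ spheres in $\mathbb R^d$ has a balanced separator of size $O_d(t^{3/d}n^{1-1/d})$.*

We do not recover the optimal factor $t^{1/d}$ of [3].

### Borrowed ideas

Cutting at a random radius around a smallest heavy ball follows Smith and Wormald [7] and Har-Peled [4], as in [3]. The two easy observations (A) and (B) below appear inside proofs in [1], and the argument for (B) is Mirsky's. Fox and Tidor also cut along a middle sphere of a deep family, but they do so under a maximum degree bound and at depth linear in $n$. Marked points are used in [8]. Building a balanced separator from unbalanced cuts is standard.

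## 2. Proof of Theorem 1

The *ball* of a sphere is the closed ball that it bounds, and its *inside* is the open ball. We write $B(r)$ for the closed ball of radius $r$ about the origin. A *chain* is a sequence of spheres, each lying inside the next. Since $d\ge2$, spheres are connected, which gives the first observation.

**(A)** *A sphere that meets two members of a chain meets every member between them.*

**(B)** *If the balls of $M$ spheres of a $K_{t,t}$-free family share a point, then at least $M/(2t)$ of these spheres form a chain.*

To see (B), label each of the $M$ spheres with the length of the longest chain among them that ends at it. Two spheres with the same label are not nested and their balls meet, so the spheres meet. As $K_{2t}$ contains $K_{t,t}$, each label is used fewer than $2t$ times. So some label is at least $M/(2t)$.

**Lemma 3.** *Let $H$ be a $K_{t,t}$-free intersection graph of $N>6^d$ spheres in $\mathbb R^d$, and put $\varepsilon=(t^3/N)^{1/(2d+3)}$. Then there are a number $g\in(0,N]$ and a set $X$ of at most $18\cdot 6^d\,\varepsilon g$ vertices such that every component of $H-X$ has at most $N-g$ vertices.*

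*Proof.* Mark one point on each sphere, choosing the $N$ marks distinct. We will take $X$ to be the set of all spheres that meet a suitable sphere $\Sigma$. Each component of $H-X$ then lies on one side of $\Sigma$. So the condition on components holds if the ball of $\Sigma$ contains at least $g$ marks and omits at least $g$ marks.

Take a smallest closed ball containing at least $6^{-d}N>1$ marks. Translate and scale so that it is $B(1)$. By minimality, every open unit ball contains fewer than $6^{-d}N$ marks. Moreover, $B(2)$ is covered by at most $5^d$ open unit balls. (Centre them at a maximal subset of $B(2)$ with mutual distances at least $1$. The concentric open balls of radius $1/2$ are disjoint and lie in $B(5/2)$.) Hence
$$\text{for } 1\le r\le2,\ \ B(r)\text{ contains at least }6^{-d}N\text{ marks and omits at least }6^{-d}N. \tag{1}$$

Call a sphere of $H$ *large* if it meets $B(2)$ and has radius greater than $3\varepsilon$.

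**Case 1: at most $12\varepsilon N$ spheres are large.** Let $\Sigma$ be the boundary of $B(r)$, with $r$ uniformly random in $[1,2]$. A sphere that is not large meets $\Sigma$ with probability at most $6\varepsilon$. So $|X|\le 18\varepsilon N$ for some $r$, and by (1) we may take $g=6^{-d}N$.

**Case 2: more than $12\varepsilon N$ spheres are large.** Then $\varepsilon<1/12$. The ball of each large sphere contains a ball of radius $3\varepsilon$ that meets $B(2)$. This small ball lies in $B(3)$ and fills an $\varepsilon^d$ fraction of its volume. So some point lies in the balls of at least $12\varepsilon^{d+1}N$ spheres. By (B), there is a chain of length at least $6\kappa t$, where
$$\kappa=\varepsilon^{d+1}N/t^2=t\,\varepsilon^{-d-2}>1 .$$
Put $k=\lceil\kappa\rceil\le2\kappa$ and take a chain $S_1,\dots,S_{3kt}$. For $k\le i\le 2k$, let $X_i$ be the set of spheres of $H$ that meet $S_{it}$. Observation (A) has two consequences for $k\le i<2k$.

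* The $k$ sets $X_i\setminus X_{i+1}$ are pairwise disjoint.
* Every member of $X_i\cap X_{i+1}$ meets all of the pairwise disjoint spheres $S_{it},\dots,S_{it+t}$. As $H$ is $K_{t,t}$-free, $|X_i\cap X_{i+1}|<t$.

So some $i$ with $k\le i<2k$ satisfies $|X_i|\le N/k+t\le 2N/k$, where we used $kt\le N$. Take $\Sigma=S_{it}$ and $g=kt$. The ball of $\Sigma$ contains the marks of the first $g$ spheres of the chain and omits those of the last $g$. Finally,
$$\frac{|X|}{g}\le\frac{2N}{\kappa^2t}=\frac{2t^3}{\varepsilon^{2d+2}N}=2\varepsilon. \qquad\blacksquare$$

*Proof of Theorem 1.* If $n\le 20\cdot6^d$, delete every vertex. Otherwise, as long as some component has more than $2n/3$ vertices, apply Lemma 3 to it and delete $X$. There is at most one such component at any time, and each step shrinks it by at least $g$. So the process stops, and the values of $g$ sum to at most $n$. The number of deleted vertices is therefore at most
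$$18\cdot6^d\left(\frac{t^3}{2n/3}\right)^{\frac1{2d+3}}n\;\le\;20\cdot6^d\,t^{\frac3{2d+3}}\,n^{1-\frac1{2d+3}},$$
since $18\,(3/2)^{1/7}<20$. $\blacksquare$

## 3. Supplement: the optimal exponent of $n$

As in [3], we combine a separator bound in terms of degrees with a bound on the number of edges. We prove both directly.

### Separators in terms of degrees

Up to the constant, the next statement is due to Fox and Tidor [3]. We keep their idea of deleting the neighbourhoods of some spheres that cross a random cut, and we use the "small side" of a sphere as in [8]. The new step is to choose these spheres by independent coin tosses.

**Proposition 4.** *Let $G$ be the intersection graph of $n$ spheres $S_v$ in $\mathbb R^d$, and put*
$$W=\Big(\sum_v(1+\deg v)^{1/(d-1)}\Big)^{1-1/d}.$$
*Then $G$ has a balanced separator of size at most $24\cdot6^d\,W$.*

*Proof.* It suffices to delete at most $24W$ vertices so that every component has at most $(1-6^{-d})n$ vertices. Indeed, $W$ does not increase on passing to an induced subgraph, and $(1-6^{-d})^{6^d}<2/3$. So at most $6^d$ such rounds, each applied to the largest component, give a balanced separator.

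If $n\le6^d$, then $n\le 6n^{1-1/d}\le 6W$ and we delete everything. Otherwise, choose marks and coordinates so that (1) holds with $N=n$. That step did not use $K_{t,t}$-freeness.

**Small sides.** Let $U_v$ be the inside of $S_v$ if this contains at most $n/2$ marks. Otherwise let $U_v$ be the open outside of $S_v$, which then contains fewer than $n/2$ marks. Write $v\prec u$ if $\overline{U_v}\subseteq U_u$. This is a strict partial order.

Two disjoint spheres cut $\mathbb R^d$ into three regions. So if $S_u\cap S_v=\emptyset$, then either $U_u\cap U_v=\emptyset$, or $u$ and $v$ are comparable, or $U_u\cup U_v=\mathbb R^d$. In the last case one of the two sets is unbounded, so together they contain fewer than $n$ marks, which is absurd. Thus
$$U_u\cap U_v\ne\emptyset\ \Longrightarrow\ u,v\text{ are equal, adjacent or comparable.}\tag{2}$$

**The separator.** Select each vertex $v$ independently with probability $q_v=1/(1+\deg v)$. Call $v$ *exposed* if no $u\succ v$ is selected. Independently, let $\Sigma$ be the boundary of $B(r)$, with $r$ uniform in $[1,2]$. For each exposed $v$ such that $\overline{U_v}$ meets $\Sigma$, delete $v$, and if $v$ is selected, delete its neighbours too. Let $X$ be the set of deleted vertices.

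Consider a component of $G-X$. If none of its spheres meets $\Sigma$, it has at most $(1-6^{-d})n$ vertices by (1). Otherwise it contains a sphere $S_v$ that meets $\Sigma$, and $v$ is not exposed. Let $u$ be maximal among the selected vertices with $u\succ v$. Then $u$ is exposed and $U_u\supseteq S_v$ meets $\Sigma$, so $u$ and its neighbours were deleted. The component therefore lies in $U_u$ and has at most $n/2$ vertices.

**Its size.** Put $h(v)=\sum_{u\succ v}q_u$, and let $p_v$ be the probability that $\Sigma$ meets $\overline{U_v}$. The vertex $v$ is exposed with probability at most $e^{-h(v)}$, independently of $\Sigma$ and of whether $v$ is selected. As $1+q_v\deg v\le2$,
$$\mathbb E|X|\le2\sum_v e^{-h(v)}p_v.\tag{3}$$

Fix $x\in\mathbb R^d$. For $s\ge0$, let $T=\{v: x\in U_v,\ h(v)\le s\}$ and $Q(s)=\sum_{v\in T}q_v$. Write $N[v]$ for the closed neighbourhood of $v$, which has $1/q_v$ elements. By (2),
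$$Q(s)^2\le2\sum_{v\in T}q_v\Big(\sum_{u\succ v}q_u+\sum_{u\in N[v],\ q_u\le q_v}q_u\Big)\le2Q(s)(s+1).$$
Hence $Q(s)\le2(s+1)$, and
$$\sum_{v:\,x\in U_v}q_ve^{-h(v)}=\int_0^\infty e^{-s}Q(s)\,ds\le4.\tag{4}$$

If $p_v>0$, then $\overline{U_v}$ meets $B(2)$, and $p_v\le\min(1,\operatorname{diam}U_v)$. Being a closed ball or the complement of an open ball, $\overline{U_v}$ is a union of closed balls of diameter $p_v$. One of these meets $B(2)$ and so lies in $B(3)$. Thus $U_v$ fills at least a $(p_v/6)^d$ fraction of $B(3)$. Averaging (4) over $x\in B(3)$ gives
$$\sum_v q_ve^{-h(v)}p_v^d\le4\cdot6^d.$$
By (3), the inequality $e^{-h(v)}\le e^{-h(v)/d}$, and Hölder's inequality,
$$\mathbb E|X|\le2\sum_v\big(q_ve^{-h(v)}p_v^d\big)^{1/d}q_v^{-1/d}\le2\,(4\cdot6^d)^{1/d}\,W\le24W.\qquad\blacksquare$$

### The number of edges

Fox and Tidor derive the bound $O_d(tn)$ from their separator theorem together with [2] and [9]. The following direct argument loses a factor $t^2$ but needs none of these.

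**Proposition 5.** *A $K_{t,t}$-free intersection graph of $n$ spheres in $\mathbb R^d$ has at most $(t+3^{d+1}t^3)\,n$ edges.*

*Proof.* Order the spheres by increasing radius, breaking ties arbitrarily. If a sphere $w$ starts some chain of length $t$, let $f(w)$ be the earliest sphere that ends such a chain. Call an edge $vw$ with $v<w$ *deep* if $f(w)$ is defined and $v$ meets $f(w)$. In that case $v$ meets all $t$ members of a fixed chain from $w$ to $f(w)$, by (A). So each $w$ is the later end of fewer than $t$ deep edges.

Now fix $v$, and let $R$ be the set of neighbours $w>v$ for which $vw$ is not deep. It remains to show that $|R|\le3^{d+1}t^3$.

Suppose that $R$ contains a chain $w_1,\dots,w_{t^2+t}$. For $0\le j<t$, the sphere $a_j=f(w_{jt+1})$ is defined and satisfies $w_{jt+1}<a_j\le w_{jt+t}$. So the $a_j$ are distinct, and they all precede the last $t$ members of the chain.

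The sphere $v$ meets $w_{jt+1}$ but not $a_j$, so $v$ lies inside $a_j$. Each of the last $t$ members of the chain meets $v$, and hence has a point inside $a_j$. It is too large to lie inside $a_j$, so it meets $a_j$. This gives a $K_{t,t}$, a contradiction.

By (B), every point therefore lies in the balls of fewer than $2t(t^2+t)\le3t^3$ members of $R$. Let $\rho$ be the radius of $v$. The ball of each $w\in R$ contains a ball of radius $\rho$ that meets $v$, and this lies in the ball of radius $3\rho$ concentric with $v$. Comparing volumes gives $|R|\le3^d\cdot3t^3$. $\blacksquare$

*Proof of Theorem 2.* Let the graph have $m$ edges. The function $x\mapsto x^{1/(d-1)}$ is concave, so $W\le(1+2m/n)^{1/d}n^{1-1/d}$. By Proposition 5 this is $O_d(t^{3/d}n^{1-1/d})$. Now apply Proposition 4. $\blacksquare$
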